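\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem*{conventions}{Conventions}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[$F$-rationality of complete intersections]{$F$-rationality of complete intersections with a rational singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension at least three, there are rational singularities of multiplicity $3$ which are not $F$-rational in arbitrarily large characteristic $p$. We prove that an isolated complete intersection with a rational singularity is $F$-rational as soon as $p\ge C\nu$, where the Jacobian ideal contains the $\nu$-th power of the maximal ideal and $C$ depends only on the dimension. The linear growth in $\nu$ is optimal. No grading, resolution of singularities or lifting is assumed. Moreover, every complete intersection with a rational singularity, isolated or not, agrees with an $F$-rational one to an order proportional to $p$.
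\end{abstract}

\maketitle

\section{Introduction}
$F$-rational rings are the counterpart in tight closure theory of rational singularities.
In \cite{Sm}, Smith proved that $F$-rationality implies pseudo-rationality.
In \cite{H2} and \cite{MS}, Hara and Mehta--Srinivas proved a converse: a rational singularity in characteristic zero has $F$-rational reduction modulo $p$ for $p\gg0$.
The primes to be discarded there depend on a model of the singularity and of a resolution, so this theorem does not decide whether a given rational singularity in characteristic $p$ is $F$-rational.

More is known for surfaces and for graded rings.
Rational double points of dimension two are $F$-rational for $p>5$ by \cite{H1}.
For graded complete intersections with an isolated singularity, bounds on $p$ in terms of degrees and weights go back to Fedder \cite{F2}; see also \cite[Theorem 3.5]{BS}, \cite{C} and \cite[Lemma 5.4]{M}.
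In \cite{Sh}, Shibata showed that a two-dimensional graded ring with a rational singularity is $F$-rational when $p$ is large compared with its multiplicity.
He also pointed out that this fails in dimension three, because of the hypersurface $x^3+y^3+z^3+w^p=0$ with $p\equiv 2 \pmod 3$.
This leads to the following question.

\begin{quest}\label{question}
Let $R$ be a rational singularity of any dimension in characteristic $p$, not necessarily graded. How large must $p$ be, in terms of invariants of $R$, for $R$ to be $F$-rational?
\end{quest}

We answer this question for isolated complete intersections, up to a factor depending only on the dimension.
For an isolated singularity $R$, let $\nu(R)$ be the least positive integer $\nu$ such that the Jacobian ideal contains the $\nu$-th power of the maximal ideal.
For a singular hypersurface, $\nu(R)$ is at most the Tjurina number.

\begin{thm}\label{main1}
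For every $d\ge2$ there is a constant $C(d)$ with the following property.
Let $R$ be a $d$-dimensional complete intersection with an isolated singularity, and assume that $p\ge C(d)\,\nu(R)$.
Then $R$ has a rational singularity if and only if $R$ is $F$-rational.
For $d\ge3$, no bound growing more slowly than linearly in $\nu(R)$ has this property.
\end{thm}

Thus the exponent $p$ in Shibata's example is unavoidable: an isolated rational hypersurface singularity which is not $F$-rational has Tjurina number greater than $p/C(d)$.
Our second theorem does not involve $\nu(R)$, and it allows non-isolated singularities.

\begin{thm}\label{main2}
For every $d\ge2$ there is $\varepsilon(d)>0$ with the following property.
Let $R=P/(f_1,\dots,f_c)$ be a $d$-dimensional complete intersection with a rational singularity, where $(P,\m)$ is regular of dimension $d+c$ and $f_i\in\m^2$.
Then there are $g_1,\dots,g_c\in\m$ with
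\[ g_i\equiv f_i \mod \m^{\lfloor\varepsilon(d)p\rfloor} \]
such that $P/(g_1,\dots,g_c)$ is $F$-rational of dimension $d$.
\end{thm}

Moreover, Theorem \ref{main1} extends to thresholds, uniformly in the ring and in the ideal.
For the reductions of one fixed pair in characteristic zero, the convergence of the $F$-pure threshold to the log canonical threshold is known from \cite{HY} and \cite{TW}.

\begin{thm}\label{main3}
For every $d\ge 2$ and $\delta>0$ there is a constant $C(d,\delta)$ with the following property.
Let $R$ be a $d$-dimensional complete intersection with an isolated rational singularity, and assume that $p\ge C(d,\delta)\,\nu(R)$. Then
\[ \lct(\fa)-\delta\le\fpt(\fa)\le\lct(\fa) \]
for every nonzero proper ideal $\fa$ of $R$.
\end{thm}

The proofs in \cite{H2} and \cite{MS} apply the theorem of Deligne and Illusie to a resolution of the singularity.
In our setting a resolution is not known to exist, let alone to lift modulo $p^2$, and the rings do not form a bounded family.
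We resolve instead a finite jet of a limit of hypothetical counterexamples, using the generic limits of de Fernex--Musta\c{t}\u{a} \cite{dFM} and Koll\'ar \cite{K}.
We then show that the discarded terms lie in $\m^{[p]}$.
This yields Fedder's criterion with a bounded loss in the exponent of the defining ideal and a gain of a factor $\m^{\lceil\varepsilon p\rceil}$.
The gain pays for the loss by differentiation.
This last step is modelled on the graded arguments of \cite{F2} and \cite{BS}; see also \cite{BBLSZ}.

The method does not give explicit constants, and we leave Question \ref{question} open for rings which are not complete intersections.

Section 2 collects the facts we need on rational singularities and Fedder's criterion.
Section 3 treats polynomials having a liftable log resolution.
Section 4 removes the resolution from the hypotheses when $p$ is large.
Section 5 contains the proofs of the three theorems, except for the optimality statement, which is proved in Section 6.

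\begin{conventions}
Unless stated otherwise, $k$ denotes an algebraically closed field of characteristic $p>0$.
A local ring is the local ring of a closed point on a scheme of finite type over $k$.
We write $(P,\m)$ for a regular local ring of dimension $n\ge2$, with regular parameters $x_1,\dots,x_n$, and $\m^{[p]}=(x_1^p,\dots,x_n^p)$.
We put
\[\kappa=n(n+1).\]
\end{conventions}

\section{Preliminaries}
This section fixes the terminology and states the results that we quote.

\subsection{Rational singularities and inversion of adjunction}
Since resolutions are not available, we use pseudo-rationality in the sense of Lipman and Teissier \cite{LT}. In dimension two it agrees with the usual notion of a rational singularity.

\begin{defn}
A normal Cohen--Macaulay local ring $R$ has a rational singularity if $\pi_*\omega_Y=\omega_R$ for every proper birational morphism $\pi:Y\to\Spec R$ with $Y$ normal.
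\end{defn}

Let $R$ be normal and Gorenstein, and let $E$ be a prime divisor on such a model $Y$ of $X=\Spec R$.
Its log discrepancy is $A_R(E)=\ord_E(K_{Y/X})+1$. We write $A(E)$ when $X$ is smooth.
If $R$ has a rational singularity, then $A_R(E)\ge1$ for all $E$.
The log canonical threshold of a nonzero proper ideal $\fa$ is $\lct(\fa)=\inf_E A_R(E)/\ord_E\fa$.

A divisor centered at the closed point of a regular local ring is obtained by finitely many blow-ups with centers in the closed fiber \cite[Lemma 2.45]{KM}.
Hence these divisors, their log discrepancies and the orders of ideals along them depend only on the completion.

Ishii and Reguera proved inversion of adjunction for Mather--Jacobian discrepancies in every characteristic.
On a normal complete intersection these are the usual discrepancies, and their theorem reads as follows.

\begin{thm}[{\cite[Theorem 3.23]{IR}}]\label{IoA}
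Let $R=P/I$ be a normal complete intersection of dimension $d\ge2$ and codimension $c$. Let $\fb\subset P$ be an ideal with $\fb R\neq0$, and let $t\ge0$. Then
\[ \inf_E\big(A_R(E)-t\ord_E\fb R\big)=\inf_{E'}\big(A(E')-c\ord_{E'}I-t\ord_{E'}\fb\big), \]
where $E$ and $E'$ run over the divisors centered at the closed points of $\Spec R$ and $\Spec P$, respectively.
\end{thm}

\begin{cor}\label{ambient}
In Theorem \ref{IoA}, assume that $R$ has a rational singularity.
\begin{enumerate}
\item If $t=0$ or $0<t<\lct(\fb R)$, then $A(E)>c\ord_EI+t\ord_E\fb$ for every divisor $E$ over $\Spec P$ centered at $\m$.
\item If $I\subset\m^2$, then $c<d$. In any case, $R$ has a presentation with $1\le c\le d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The left-hand side in Theorem \ref{IoA} is at least $1$ if $t=0$, and at least $1-t/\lct(\fb R)>0$ otherwise.

(2) Applying (1) to the blow-up of $\m$, we get $d+c>2c$. If $R$ is not regular, we take a minimal presentation. If $R$ is regular, we write $R=P/(x_1)$ with $n=d+1$.
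\end{proof}

\subsection{$F$-rational rings and Fedder's criterion}
A local ring is called $F$-rational when all of its parameter ideals are tightly closed.
Such a ring has a rational singularity by \cite{Sm}.
For an $F$-pure local ring $R$, the $F$-pure threshold $\fpt(\fa)$ is $\lim_e b_e/p^e$, where $b_e$ is the largest $b$ such that the map $R\to R^{1/p^e}$, $1\mapsto u^{1/p^e}$, splits for some $u\in\fa^b$.
If $R$ is Gorenstein and $F$-rational, then $R$ is $F$-pure and $\fpt(\fa)\le\lct(\fa)$ (see \cite{HW} and \cite{TW}).

\begin{thm}[\cite{F1}, \cite{G}]\label{Fedder}
Let $R=P/(f_1,\dots,f_c)$ be a complete intersection domain of codimension $c$, and put $f=f_1\cdots f_c$.
\begin{enumerate}
\item $R$ is $F$-pure if and only if $f^{p-1}\notin\m^{[p]}$.
\item If $uf^{p-1}\notin\m^{[p]}$ for some $u\in P$ such that $R_u$ is regular, then $R$ is strongly $F$-regular, and hence $F$-rational.
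\item If $\fb\subset\m$ and $\fb^bf^{p-1}\not\subset\m^{[p]}$, then $\fpt(\fb R)\ge b/(p-1)$.
\end{enumerate}
\end{thm}

Here (3) follows by iterating the splitting of $1\mapsto u^{1/p}$ given by an element $u\in\fb^b$ with $uf^{p-1}\notin\m^{[p]}$.

\begin{defn}
With $R$ as in Theorem \ref{Fedder}, the Jacobian ideal $J(R)\subset R$ is generated by the $c\times c$ minors of $(\partial f_i/\partial x_j)$. It does not depend on the presentation.
If $R$ is regular away from the closed point, we set
\[ \nu(R)=\min\{\nu\ge1\mid \m^\nu R\subset J(R)\}. \]
\end{defn}

\section{Frobenius powers and liftable resolutions}
Here we give one condition for a polynomial to lie in $\m^{[p]}$ and one condition for it not to.
Let $X=\mathbb A^n_k$, let $P$ be its local ring at the origin, and put $dx=dx_1\wedge\dots\wedge dx_n$.
The first condition is standard (cf. \cite{HW}).

\begin{lem}\label{deep}
Let $E$ be a divisor over $X$ centered at the origin, and let $h\in P$. If $\ord_Eh>(p-1)A(E)$, then $h\in\m^{[p]}$.
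\end{lem}

\begin{proof}
Suppose that $h\notin\m^{[p]}$. After replacing $h$ by a multiple, we may assume that $h\equiv(x_1\cdots x_n)^{p-1}$ modulo $\m^{[p]}$.
Then the Cartier operator sends $h\,dx$ to $u\,dx$ with $u$ a unit.
Let $z$ be a uniformizer at the generic point of $E$, and let $A=A(E)$.
As $dx$ vanishes to order $A-1$ along $E$, the form $z^{-pA}h\,dx$ is regular there.
Its image $z^{-A}u\,dx$ under the Cartier operator must be regular too. But this form has a simple pole along $E$.
\end{proof}

We use the following results of Deligne--Illusie and Hara.

\begin{thm}[{\cite[2.3 and 4.2.3]{DI}, \cite[Lemma 3.3]{H2}}]\label{DIH}
Let $Y$ be a smooth variety over $k$, and let $S$ be a reduced simple normal crossing divisor on $Y$.
\begin{enumerate}
\item If $\dim Y<p$ and $(Y,S)$ lifts to $W_2(k)$, then the Frobenius map $\mathcal O_Y\to F_*\Omega^\bullet_Y(\log S)$ has a left inverse in the derived category of $\mathcal O_Y$-modules.
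\item If $B$ is a divisor with $0\le B\le(p-1)S$, then the inclusion $\Omega_Y^\bullet(\log S)\to\Omega_Y^\bullet(\log S)(B)$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

The next proposition is a variant of the arguments of \cite{H2} and \cite{MS}.
We replace their use of Serre vanishing by a computation on $X$. As a result, the loss in the exponents is $n$, whatever the resolution is.

\begin{prop}\label{liftable}
Let $g_1,\dots,g_s\in k[x_1,\dots,x_n]$ be nonzero, and put $g=g_1\cdots g_s$.
Let $\pi:Y\to X$ be a projective birational morphism from a smooth variety such that $S=(\pi^*\divi g)_{\mathrm{red}}$ has simple normal crossings.
Assume that $p>n$ and that $(Y,S)$ lifts to $W_2(k)$.
Let $a_1,\dots,a_s$ be non-negative integers with
\[ \sum_{l=1}^s(a_l+n)\ord_Eg_l<pA(E) \]
for every component $E$ of $S$.
Then $G=g_1^{a_1}\cdots g_s^{a_s}\notin\m^{[p]}$.
\end{prop}

\begin{proof}
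Suppose that $G\in\m^{[p]}$, and let $\xi=[1/(x_1\cdots x_n)]\in H^n_\m(\mathcal O_X)$.
The sheaves
\[ \mathcal K^i=G^{-1}g^{-i}\,\Omega^i_X\qquad(0\le i\le n) \]
form a subcomplex of the complex of rational differential forms.
Since they are free, $H^j_\m(F_*\mathcal K^i)=0$ for $j\ne n$.
Hence the map $H^n_\m(F_*\mathcal K^\bullet)\to H^n_\m(F_*\mathcal K^0)$ is injective.
Consider the map $\mathcal O_X\to F_*\mathcal K^\bullet$ given by $u\mapsto u^p$.
Under the isomorphism $\mathcal K^0\cong\mathcal O_X$, the image of $\xi$ in $H^n_\m(F_*\mathcal K^0)$ is $[G/(x_1\cdots x_n)^p]=0$.
Therefore $\xi$ maps to zero in $H^n_\m(F_*\mathcal K^\bullet)$.

Put $B=\pi^*\divi(Gg^n)$, $D=\lfloor B/p\rfloor$ and $\mathcal L^\bullet=\Omega^\bullet_Y(\log S)(B)$.
Pulling back forms gives a map $\mathcal K^\bullet\to R\pi_*\mathcal L^\bullet$, so $\xi$ maps to zero in $H^n_\m(R\pi_*F_*\mathcal L^\bullet)$.
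The map $\mathcal O_Y\to F_*\mathcal L^\bullet$ factors as
\[ \mathcal O_Y\to\mathcal O_Y(D)\to F_*\big(\Omega_Y^\bullet(\log S)(pD)\big)\to F_*\mathcal L^\bullet. \]
By Theorem \ref{DIH} and the projection formula, the second arrow has a left inverse and the third is a quasi-isomorphism.
It follows that $\xi$ maps to zero in $H^n_\m(R\pi_*\mathcal O_Y(D))$.

By assumption, $0\le D\le K_{Y/X}$. Using the trace map of $\pi$, we obtain
\[ \mathcal O_X\to R\pi_*\mathcal O_Y(D)\to R\pi_*\mathcal O_Y(K_{Y/X})\to\mathcal O_X. \]
This composite is the identity on a dense open subset, and so it is the identity.
Hence $\xi=0$, which is absurd.
\end{proof}

\section{Frobenius powers in large characteristic}
The aim of this section is the following theorem, in which neither the degrees of the generators nor the field is restricted.

\begin{thm}\label{uniform}
Fix $n$ and positive real numbers $t_1,\dots,t_r$.
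There are $\varepsilon>0$ and $p_0$ with the following property.
Let $p\ge p_0$, and let $\fa_1,\dots,\fa_r\subset\m$ be ideals of $P$ such that
\begin{equation}\label{hyp}
A(E)>\sum_{j=1}^rt_j\ord_E\fa_j
\end{equation}
for every divisor $E$ centered at $\m$. Then
\[ \m^{\lceil\varepsilon p\rceil}\prod_{j=1}^r\fa_j^{\lceil t_jp\rceil-\kappa}\not\subset\m^{[p]}. \]
\end{thm}

\subsection{Generic limits}\label{limits}
We first adapt the construction of \cite{dFM} to fields of varying characteristic.

Let $k_i$ $(i\in\mathbb N)$ be algebraically closed fields whose characteristics $p_i$ tend to infinity.
Fix a non-principal ultrafilter on $\mathbb N$. We say that a statement holds for almost all $i$ if it holds on a member of the ultrafilter.
The ultraproduct $K$ of the $k_i$ is an algebraically closed field of characteristic zero.
We write $\m$ for the ideal $(x_1,\dots,x_n)$ over any of these fields.

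Let $\Lambda\subset K$ be a finitely generated subring.
Since $\Lambda$ is finitely presented over $\mathbb Z$, its inclusion in $K$ is induced by homomorphisms $\Lambda\to k_i$ defined for almost all $i$.
After inverting one element, $\Lambda$ is smooth over $\mathbb Z$, and then these homomorphisms lift to $W_2(k_i)$.

Now take finitely many nonzero ideals of $K[x]=K[x_1,\dots,x_n]$, including $\m$, and a projective log resolution $Y\to\mathbb A^n_K$ of their product, with simple normal crossing divisor $S$.
We spread these data out over such a ring $\Lambda$ and specialize.
For almost all $i$, we get a log resolution $(Y_i,S_i)$ of the specialized ideals which lifts to $W_2(k_i)$.
Each component $E$ of $S$ gives a component $E_i$ of $S_i$, with the same log discrepancy and the same order on each of the ideals.

Finally, let $\fa_i\subset\m$ be ideals of $k_i[x]$.
For $N\ge1$, the ring $K[x]/\m^N$ is the ultraproduct of the rings $k_i[x]/\m^N$.
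So the ideals $\fa_i+\m^N$ define an ideal $\fa^{(N)}\supset\m^N$ of $K[x]$, which specializes to $\fa_i+\m^N$ for almost all $i$.
We have $\fa^{(N+1)}+\m^N=\fa^{(N)}$.
Hence there is an ideal $\fa\subset K[[x]]$ with $\fa+\m^N=\fa^{(N)}K[[x]]$ for all $N$.
We call $\fa$ the generic limit of the $\fa_i$.

\subsection{Proof of Theorem \ref{uniform}}
Replacing $\fa_j$ by $\fa_j+\m^{np}$ preserves \eqref{hyp}, and it does not affect the conclusion since $\m^{np}\subset\m^{[p]}$.
We may therefore assume that $P=k[x]_\m$ and that the $\fa_j$ are ideals of $k[x]$.

Suppose that the theorem is false.
Then there are fields $k_i$ with $p_i\to\infty$ and ideals $\fa_{1,i},\dots,\fa_{r,i}$ of $k_i[x]$ which satisfy \eqref{hyp} and
\begin{equation}\label{false}
\m^{\lceil p_i/i\rceil}\prod_{j=1}^r\fa_{j,i}^{\lceil t_jp_i\rceil-\kappa}\subset\m^{[p_i]}.
\end{equation}
From now on $\fa_j\subset K[[x]]$ denotes the generic limit of the $\fa_{j,i}$.
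We also put $\fa_{0,i}=\m$ and $\fa_0=\m$.

\vskip.3truecm
\noindent
{\bf Step 1.} We show that the generic limits satisfy \eqref{hyp}.

Let $E$ be a divisor over $\mathbb A^n_K$ centered at the origin, and fix $N$.
We specialize a log resolution of $\prod_{j=0}^r\fa_j^{(N)}$ on which $E$ appears. For almost all $i$,
\[ A(E)=A(E_i)>\sum_{j=1}^rt_j\ord_{E_i}(\fa_{j,i}+\m^N)=\sum_{j=1}^rt_j\min\{\ord_E\fa_j,\,N\ord_E\m\}. \]
Since $N$ is arbitrary, each $\fa_j$ is nonzero and \eqref{hyp} holds for $E$.

\vskip.3truecm
\noindent
{\bf Step 2.} Following an idea of \cite{dFEM}, we add a power of $\m$ to make the origin a log canonical center.

Take a log resolution of $\fa_0\fa_1\cdots\fa_r$ over $\Spec K[[x]]$ (see \cite[Section 2]{dFM}). Its closed fiber is a divisor.
For a divisor $E'$, put $a(E')=A(E')-\sum_{j=1}^rt_j\ord_{E'}\fa_j$.
Let $t_0$ be the minimum of $a(E')/\ord_{E'}\m$ over the components $E'$ of the closed fiber, and let $E$ be a component attaining it.
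By Step 1, we have $t_0>0$.

Any other component $D$ of the simple normal crossing divisor meets a component $E'$ of the closed fiber.
Repeated blow-ups along $D$, starting with $D\cap E'$, give divisors over the origin on which $a$ takes the values $a(E')+l\,a(D)$ for all $l\ge1$.
So $a(D)\ge0$ by Step 1.
Therefore $\fa_0^{t_0}\cdots\fa_r^{t_r}$ is log canonical.
In particular, for every $N$ and every divisor $E'$ over $\mathbb A^n_K$,
\begin{equation}\label{lc}
A(E')\ge\sum_{j=0}^rt_j\ord_{E'}\fa_j^{(N)}.
\end{equation}
The blow-up of the origin shows that $t_j\le n$ for all $j$.

Put $\alpha_j=\ord_E\fa_j$, and fix an integer $N\ge(\kappa+1)(\alpha_0+\dots+\alpha_r)$. Then
\begin{equation}\label{place}
\ord_E\fa_j^{(N)}=\alpha_j\quad\text{and}\quad A(E)=\sum_{j=0}^rt_j\alpha_j.
\end{equation}

\vskip.3truecm
\noindent
{\bf Step 3.} We apply Proposition \ref{liftable} to the truncated ideals.

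Let $\pi:Y\to\mathbb A^n_K$ be a projective log resolution of $\prod_{j=0}^r\fa_j^{(N)}$ which is an isomorphism away from the origin and on which $E$ appears.
Write $\fa_j^{(N)}\mathcal O_Y=\mathcal O_Y(-Z_j)$.
For $0\le j\le r$, let $g_{j1},\dots,g_{jn}$ be general linear combinations of generators of $\fa_j^{(N)}$.
Then $\pi^*\divi g_{jl}=Z_j+H_{jl}$, where $H_{jl}$ is a general member of a base point free linear system.
By Bertini's theorem in characteristic zero, $\sum H_{jl}$ is reduced and has no exceptional component, and the support $S$ of $\sum(Z_j+H_{jl})$ has simple normal crossings.
By \eqref{lc} and $t_j\le n$, every component $E'$ of $S$ satisfies
\[ A(E')\ge\sum_{j,l}\frac{t_j}{n}\ord_{E'}g_{jl}. \]

We specialize all these data to $k_i$ as in Section \ref{limits}, and we write $p=p_i$ and $\fc_j=\fa_{j,i}+\m^N$.
Put $a_j=\lceil t_jp/n\rceil-n-1$. It is positive for almost all $i$, and $a_j+n<t_jp/n$.
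Hence Proposition \ref{liftable} shows that the specialization of $\prod_{j,l}g_{jl}^{a_j}$ is not in $\m^{[p]}$.
With $b_j=na_j\ge t_jp-\kappa$, we get
\begin{equation}\label{trunc}
\prod_{j=0}^r\fc_j^{b_j}\not\subset\m^{[p]}
\end{equation}
for almost all $i$.

\vskip.3truecm
\noindent
{\bf Step 4.} We remove the truncation. Expanding the product, we have
\[ \prod_{j=0}^r\fc_j^{b_j}\subset\prod_{j=0}^r\fa_{j,i}^{b_j}+\sum_{l=1}^r\m^N\fc_l^{b_l-1}\prod_{j\ne l}\fc_j^{b_j}. \]
By \eqref{place} and the choice of $N$, the order along $E_i$ of the $l$-th ideal in the sum is at least
\[ \sum_{j=0}^rb_j\alpha_j+N-\alpha_l\ge pA(E_i)-\kappa\sum_{j=0}^r\alpha_j+N-\alpha_l\ge pA(E_i). \]
So these ideals lie in $\m^{[p]}$ by Lemma \ref{deep}, and \eqref{trunc} gives
\[ \m^{b_0}\prod_{j=1}^r\fa_{j,i}^{b_j}\not\subset\m^{[p]}. \]
Here $b_j\ge\lceil t_jp\rceil-\kappa$ for all $j$. Since $t_0>0$ does not depend on $i$, we also have $b_0\ge\lceil p_i/i\rceil$ for almost all $i$.
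This contradicts \eqref{false}. \qed

\section{$F$-rationality of complete intersections}
We now prove the theorems stated in the introduction.
Throughout this section $R=P/I$ is a normal complete intersection of dimension $d\ge2$, with $I=(f_1,\dots,f_c)$, $c\ge 1$ and $n=d+c$.
We put $f=f_1\cdots f_c$, and we denote by $\fj\subset P$ the preimage of $J(R)$.

Theorem \ref{uniform} concerns $I^{cp-\kappa}$, whereas Fedder's criterion concerns $f^{p-1}$. The next lemma connects the two.

\begin{lem}\label{derive}
Put $s=\binom nc$ and $\lambda=(2s+1)\kappa$, and assume that $p\ge\kappa$.
Let $\fb$ be an ideal of $P$, possibly $P$ itself, and let $b\ge0$.
If $\Delta f^{p-1}\fb^b\subset\m^{[p]}$ for every $c\times c$ minor $\Delta$ of $(\partial f_i/\partial x_j)$, then
\[ \fj^{\lambda}\,I^{cp-\kappa}\,\fb^{b+\kappa}\subset\m^{[p]}. \]
\end{lem}

\begin{proof}
Fix a minor $\Delta$. By Cramer's rule, there are derivations $D_1,\dots,D_c$ of $P$ with $D_l(f_l)=\Delta$ and $D_l(f_i)=0$ for $i\neq l$.
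Every derivation preserves $\m^{[p]}$.
We prove by induction on $e$ that
\begin{equation}\label{ind}
\Delta^{2e+1}I^{c(p-1)-e}\,\fb^{b+e}\subset\m^{[p]}\qquad\text{for }0\le e\le c(p-1).
\end{equation}
For $e=0$ this is the assumption, because $I^{c(p-1)}\subset(f^{p-1})+\m^{[p]}$.

Assume \eqref{ind} for some $e<c(p-1)$.
Let $M=f_1^{a_1}\cdots f_c^{a_c}$ with $\sum a_i=c(p-1)-e-1$, and let $h\in\fb^{b+e+1}$.
Choose $l$ with $a_l\le p-2$.
The element $\Delta^{2e+2}hf_lM$ lies in $\m^{[p]}$, and hence so does its image under $D_l$, which is
\[ D_l(\Delta^{2e+2}h)\,f_lM+(a_l+1)\Delta^{2e+3}hM. \]
The first term lies in the ideal \eqref{ind}, and $a_l+1$ is a unit.
Therefore $\Delta^{2e+3}hM\in\m^{[p]}$, which completes the induction.

Now take $e=\kappa-c$, so that $c(p-1)-e=cp-\kappa$.
The ideal $(\m^{[p]}:I^{cp-\kappa}\fb^{b+\kappa})$ contains $\Delta^{2e+1}$ for each of the $s$ minors.
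It also contains $I^{e+1}$, since $I^{c(p-1)+1}\subset\m^{[p]}$.
Hence it contains $\fj^{(2s+1)e+1}\supset\fj^\lambda$.
\end{proof}

In the proofs below $R$ has a rational singularity, so we may assume that $1\le c\le d$ by Corollary \ref{ambient}(2).
It is therefore enough to find constants depending on $d$ and $c$.

\begin{proof}[Proof of Theorem \ref{main1}]
An $F$-rational ring has a rational singularity by \cite{Sm}. Conversely, assume that $R$ has a rational singularity.
Let $\varepsilon$ and $p_0$ be given by Theorem \ref{uniform} for $r=1$ and $t_1=c$.
Take $C(d)\ge\max\{p_0,\kappa,\lambda/\varepsilon\}$.
By Corollary \ref{ambient}(1) and Theorem \ref{uniform},
\begin{equation}\label{key}
\m^{\lceil\varepsilon p\rceil}I^{cp-\kappa}\not\subset\m^{[p]}.
\end{equation}
Suppose that $R$ is not $F$-rational.
For every minor $\Delta$ the ring $R_\Delta$ is regular, so $\Delta f^{p-1}\in\m^{[p]}$ by Theorem \ref{Fedder}(2).
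Since $\m^{\nu(R)}\subset\fj$, Lemma \ref{derive} with $\fb=P$ gives
\[ \m^{\lambda\nu(R)}I^{cp-\kappa}\subset\m^{[p]}. \]
As $\lambda\nu(R)\le\varepsilon p$, this contradicts \eqref{key}.
The last assertion of the theorem is Example \ref{ex1}.
\end{proof}

\begin{cor}
Let $R$ be a local ring of a complete intersection in $\mathbb A^{d+c}_k$ of dimension $d\ge 2$, defined by $c\ge1$ polynomials of degree at most $m$.
If $R$ has an isolated rational singularity and $p\ge C(d)(cm)^{d+c}$, then $R$ is $F$-rational.
\end{cor}

\begin{proof}
The ideal $\fj$ is generated by polynomials of degree at most $cm$. By B\'ezout's theorem, $R/J(R)$ has length at most $(cm)^{d+c}$, and so $\nu(R)\le(cm)^{d+c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $c\ge1$, and $c<d$ by Corollary \ref{ambient}(2).
The statement \eqref{key} holds for $p\ge p_0$ whether or not the singularity is isolated.
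Take $0<\varepsilon(d)\le\min\{\varepsilon/\kappa,1/p_0,1/\kappa\}$ and put $N=\lfloor\varepsilon(d)p\rfloor$.
If $N=0$, we take $g_i=x_i$.
Otherwise $p\ge p_0$ and $1+(\kappa-c)N\le\varepsilon p$.
For $\fc=I+\m^N$, it follows from \eqref{key} that
\begin{equation}\label{perturb}
\m\,\fc^{c(p-1)}\supset\m^{1+(\kappa-c)N}I^{cp-\kappa}\not\subset\m^{[p]}.
\end{equation}

Let $W$ be the $k$-span of the monomials of degrees $N$ and $N+1$ in $x_1,\dots,x_n$, and let $V=W+\sum_i kf_i$.
Since $(p-1)!$ is invertible, the $(p-1)$-th powers of the elements of $V$ generate $\fc^{p-1}$.
Thus the products $(g_1\cdots g_c)^{p-1}$ with $g_i\in V$ generate $\fc^{c(p-1)}$.
By \eqref{perturb}, the open condition
\begin{equation}\label{open}
\m\,(g_1\cdots g_c)^{p-1}\not\subset\m^{[p]}
\end{equation}
holds for general $g_1,\dots,g_c\in V$.

Write $P=\mathcal O_{U,o}$, where the $f_i$ are regular on $U$, the map $(x_1,\dots,x_n):U\to\mathbb A^n_k$ is \'etale, and $o$ is the only point over the origin.
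At a closed point $y\ne o$ some $x_j$ is a unit, and $x_j^N,x_j^Nx_1,\dots,x_j^Nx_n\in W$ span $\mathcal O_{U,y}/\m_y^2$.
By the usual dimension count, general $g_1,\dots,g_c\in V$ define a smooth subscheme of codimension $c$ in $U\setminus\{o\}$.
So $R'=P/(g_1,\dots,g_c)$ is a normal complete intersection of dimension $d$, and $R'_u$ is regular for all $u\in\m$.
By \eqref{open} and Theorem \ref{Fedder}(2), $R'$ is $F$-rational.

Finally, $g_i\equiv\sum_ja_{ij}f_j$ modulo $\m^N$ for a general matrix $(a_{ij})$ over $k$.
Applying the inverse matrix to $(g_1,\dots,g_c)$, we obtain generators of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We take $C(d,\delta)\ge C(d)$. Then $R$ is $F$-rational, and $0\le\fpt(\fa)\le\lct(\fa)$.
We may assume that $\lct(\fa)>\delta$.
Let $t$ be the largest multiple of $\delta/2$ which is less than $\lct(\fa)$, and let $\fb\subset\m$ be the preimage of $\fa$.
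Corollary \ref{ambient}(1), applied to the blow-up of $\m$, gives $t<d$.
So only finitely many values of $t$ occur, and we can choose $\varepsilon$ and $p_0$ in Theorem \ref{uniform} which work for all the pairs $(t_1,t_2)=(c,t)$.

We take $C(d,\delta)\ge\max\{p_0,\kappa,\lambda/\varepsilon,4\kappa/\delta\}$, and put $b=\lceil tp\rceil-2\kappa\ge0$.
Since $\lambda\nu(R)\le\varepsilon p$, Corollary \ref{ambient}(1) and Theorem \ref{uniform} give
\[ \fj^\lambda I^{cp-\kappa}\fb^{b+\kappa}\not\subset\m^{[p]}. \]
Hence $f^{p-1}\fb^b\not\subset\m^{[p]}$ by Lemma \ref{derive}.
By Theorem \ref{Fedder}(3),
\[ \fpt(\fa)\ge\frac bp\ge t-\frac{2\kappa}p\ge\lct(\fa)-\delta. \qedhere \]
\end{proof}

For non-isolated singularities, Theorem \ref{main1} has the following analogue.

\begin{prop}
For every $d\ge 2$ and $t>0$ there is a constant $C$ with the following property.
Let $R$ be a $d$-dimensional complete intersection with a rational singularity, and let $\fa$ be a nonzero proper ideal with $\lct(\fa)>t$ and $\fa^\nu\subset J(R)$, where $\nu\ge1$.
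If $p\ge C\nu$, then $R$ is $F$-rational.
\end{prop}

\begin{proof}
Let $\fb\subset\m$ be the preimage of $\fa$.
If $R$ is not $F$-rational and $p\ge\kappa$, then $\fb^{\lambda\nu}I^{cp-\kappa}\subset\m^{[p]}$ by Theorem \ref{Fedder}(2) and Lemma \ref{derive}.
This contradicts Theorem \ref{uniform} for $(t_1,t_2)=(c,t)$ once $p\ge p_0$ and $\lambda\nu\le tp-\kappa$.
\end{proof}

\section{Optimality of the bound}
We close by showing that the dependence on $\nu(R)$ in Theorem \ref{main1} has the right order, and that $C(d)$ must grow very quickly with $d$.

\begin{lem}\label{Brieskorn}
Let $n\ge3$, and let $a_1,\dots,a_n\ge2$ be integers prime to $p$.
Let $R$ be the local ring at the origin of the hypersurface defined by $f=x_1^{a_1}+\dots+x_n^{a_n}$.
\begin{enumerate}
\item $R$ has an isolated singularity and $\nu(R)=1+\sum_i(a_i-2)$.
\item If $\sum_i1/a_i>1$, then $R$ has a rational singularity.
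\item If $\sum_i\lfloor(p-1)/a_i\rfloor<p-1$, then $R$ is not $F$-rational.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $R/J(R)=k[x]/(x_1^{a_1-1},\dots,x_n^{a_n-1})$.

(2) By (1), $R$ is normal, and it suffices to show that a generator of $\omega_R$ is regular along each divisor $E$ centered at the origin.
Choose $j$ such that $e=\ord_E(x_j^{a_j})$ is minimal. A generator of $\omega_R$ is
\[ \frac{x_1\cdots x_n}{x_j^{a_j}}\bigwedge_{i\ne j}\frac{dx_i}{x_i}. \]
The first factor vanishes along $E$, because $\ord_E(x_1\cdots x_n)\ge e\sum_i1/a_i>e$. The second has at most a simple pole.

(3) Every monomial $\prod_i x_i^{a_ie_i}$ with $\sum_i e_i=p-1$ lies in $\m^{[p]}$. Hence $R$ is not $F$-pure by Theorem \ref{Fedder}(1). Since $R$ is Gorenstein, it is not $F$-rational.
\end{proof}

The first example is a variant of the one in \cite{Sh}.

\begin{ex}\label{ex1}
Let $d\ge3$ and $p\equiv2\pmod 3$, and let $R$ be defined by
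\[ x_1^3+x_2^3+x_3^3+x_4^{p+1}+\dots+x_{d+1}^{p+1}. \]
By Lemma \ref{Brieskorn}, $R$ has an isolated rational singularity of multiplicity $3$ and is not $F$-rational.
We have $\nu(R)=(d-2)(p-1)+4$, so that $p<\nu(R)\le dp$.
Since $p$ can be arbitrarily large, the bound $C(d)\nu(R)$ in Theorem \ref{main1} cannot be replaced by any function of $\nu(R)$ which is $o(\nu(R))$.
\end{ex}

\begin{ex}
Define Sylvester's sequence by $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$, and put $L=s_1\cdots s_d\ge2^{2^{d-1}}$.
Take the exponents $(a_1,\dots,a_{d+1})=(s_1,\dots,s_d,L-1)$. Then
\[ \sum_i\frac1{a_i}=1+\frac1{L(L-1)}. \]
For large $d$, the prime number theorem for arithmetic progressions gives a prime $p\equiv2\pmod3$ with $L^2/8\le p\le L^2/4$.
As $a_2=3$, we have
\[ \sum_i\left\lfloor\frac{p-1}{a_i}\right\rfloor\le p-1+\frac{p-1}{L(L-1)}-\frac13<p-1. \]
By Lemma \ref{Brieskorn}, we obtain an isolated rational singularity $R$ which is not $F$-rational and satisfies $\nu(R)<2L$.
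Therefore $C(d)>L/16$, and $C(d)$ grows at least doubly exponentially in $d$.
\end{ex}

\end{document}
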